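\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem-main}{Theorem~\ref{main.thm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\para}{\par\medskip\noindent\refstepcounter{theorem}%
  \textbf{(\thetheorem)}\quad}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\TF}{TF}
\DeclareMathOperator{\UP}{UP}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\da}{^{\dagger}}
\newcommand{\dda}{^{\ddagger}}
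\newcommand{\ddd}{^{\dagger\ddagger}}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cH}{\mathcal H}
\newcommand{\bI}{\mathbb I}
\newcommand{\bL}{\mathbb L}

\title{A short proof of the syzygy criterion\\ for $n$-canonical modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Hashimoto's theorem which characterizes
$(n,C)$-syzygies by Serre's condition, where $C$ is an $n$-canonical module
over a possibly non-commutative Noetherian algebra.
The point is that a map whose $C$-dual is surjective induces an injection on
the top local cohomology at each prime of height less than $n$ in the support
of $C$.
Only the standard facts on local cohomology over a commutative ring are needed.
\end{abstract}

\section{Introduction}

\para
Over a commutative Noetherian ring which satisfies $(S_n)$ and is Gorenstein in
codimension $n-1$, the $n$th syzygies are characterized by Serre's condition.
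This is the criterion of Evans and Griffith \cite[(3.8)]{EG}.
Araya--Iima \cite[(1.1)]{AI} and Dibaei--Sadeghi \cite[(2.4)]{DS} obtained
versions relative to a semidualizing module.
Hashimoto \cite{Has} extended the criterion to $n$-canonical modules over
module-finite algebras.
Our aim is to give a short proof of his theorem in its full generality.

\para
The statement is as follows.
The definitions are recalled in Section~\ref{prelim.sec}.

\begin{theorem-main}[{\cite[(8.4)]{Has}}]
Let $\Lambda$ be a module-finite algebra over a commutative Noetherian ring $R$,
and let $C$ be a right $\Lambda$-module which is $n$-canonical over $R$, where
$n\geq 1$.
For a finite right $\Lambda$-module $M$, the four conditions below are equivalent.
\begin{enumerate}
\item[\bf 1] $M\in\TF(n,C)$.
\item[\bf 2] $M\in\UP(n,C)$.
\item[\bf 3] $M\in\Syz(n,C)$.
\item[\bf 4] $M\in(S_n')_C$.
\end{enumerate}
\end{theorem-main}

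\para
The difficulty is to get back from {\bf 4} to the other conditions.
In the semidualizing case, \cite{AI} and \cite{DS} use that $M_P$ is totally
$C_P$-reflexive at the primes $P$ of small height or depth.
An $n$-canonical module need not be semidualizing at these primes, and
$\Lambda_P$ need not be Cohen--Macaulay.

For this reason the proof in \cite{Has}, the only earlier one we know in this
generality, passes to the ring $\Gamma=\End_{\Lambda\op}C$.
It treats $n=1$ and $n=2$ separately \cite[(6.5), (6.24)]{Has}, and reduces the
general case to $\dim R<n$ by the acyclicity lemma.
It then shows that $\Gamma$ is Cohen--Macaulay with canonical module $C$
\cite[(6.22), (8.3)]{Has}, and applies the duality over $\Gamma$.
This rests on non-commutative versions of a lemma of Ogoma, of Aoyama's descent
theorem, and of a theorem of Schenzel and Aoyama--Goto
\cite[(5.12), (7.5), (8.2)]{Has}.

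\para
Our proof uses none of these steps.
We prove {\bf 4$\Rightarrow$2} instead of {\bf 4$\Rightarrow$1}.
This implication involves neither $\Gamma$ nor a double dual.
A system of generators of $\Hom_{\Lambda\op}(M,C)$ gives a map
$f:M\rightarrow C^{\oplus t}$.
By local duality, $f$ is injective on the $d$th local cohomology at each
$P\in\Supp C$ of height $d<n$ (Lemma~\ref{top.lem}).
The case $d=0$ shows that $f$ is injective.
The case $d>0$ shows that $\Coker f$ satisfies $(S_{n-1}')$, so that we can repeat
the construction.

\para
The induction along such maps $f$, the universal pushforwards, is classical;
see \cite{EG}.
The closest arguments to ours are those of \cite[Section~3]{AI} and
\cite[(2.4)]{DS}, and we follow their outline.
Our contribution is to replace total reflexivity in this induction by
Lemma~\ref{top.lem}.
The isomorphism behind that lemma is the familiar fact that a canonical module
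represents the dual of the top local cohomology; special cases appear in
\cite[(5.13), (5.19)]{Has}.
The equivalence {\bf 1$\Leftrightarrow$2} is formal and known
(\cite[(2.17)]{AB}, \cite[(3.2)]{Tak}, \cite[(4.7)]{Has}), and we include a direct
proof.
No result of \cite{Has} is used.

\para
Section~\ref{prelim.sec} contains the definitions and the three textbook facts
that we quote.
In Section~\ref{push.sec}, we treat universal pushforwards for an arbitrary
module $C$.
In Section~\ref{main.sec}, we prove Lemma~\ref{top.lem} and deduce the theorem.

\section{Preliminaries}\label{prelim.sec}

\para\label{notation.par}
We fix a commutative Noetherian ring $R$, a module-finite $R$-algebra $\Lambda$,
and an integer $n\geq1$.
The category of finite right $\Lambda$-modules is denoted by $\md\Lambda$.
Supports, associated primes, depths and dimensions are taken over the commutative
base ring, and $\depth 0=\infty$.

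We also fix $C\in\md\Lambda$, and write $\add C$ for the class of direct summands
of finite direct sums of copies of $C$.
Put
\[
\Gamma=\End_{\Lambda\op}C,\qquad (?)\da=\Hom_{\Lambda\op}(?,C),\qquad
(?)\dda=\Hom_\Gamma(?,C),
\]
and let $\lambda_M:M\rightarrow M\ddd$ be the evaluation map.
If $L\in\add C$, then $L\da$ is $\Gamma$-projective and $\lambda_L$ is bijective.
Indeed, by additivity we may take $L=C$.
Then $L\da=\Gamma$, and $\lambda_L$ is the usual isomorphism
$C\cong\Hom_\Gamma(\Gamma,C)$.

\para
For $M\in\md\Lambda$, we consider complexes in $\md\Lambda$ of the form
\begin{equation}\label{L.eq}
\bL:\quad 0\rightarrow M\rightarrow L^0\rightarrow\cdots\rightarrow L^{n-1}
\qquad(L^j\in\add C),
\end{equation}
together with their duals
\[
\bL\da:\quad (L^{n-1})\da\rightarrow\cdots\rightarrow(L^0)\da\rightarrow
M\da\rightarrow0.
\]
We write $M\in\Syz(n,C)$ if some such $\bL$ is exact, and $M\in\UP(n,C)$ if for
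some such $\bL$ both $\bL$ and $\bL\da$ are exact.

The condition $M\in\TF(1,C)$ means that $\lambda_M$ is injective.
For $n\geq2$, the condition $M\in\TF(n,C)$ means that $\lambda_M$ is bijective and
$\Ext^i_\Gamma(M\da,C)=0$ for $1\leq i\leq n-2$.

\para\label{facts.par}
Let $(A,\fn)$ be a commutative Noetherian local ring, and $Y$ a finite $A$-module.
We use the following facts.
\begin{enumerate}
\item[\bf a] If $Y\neq0$, then the least and the greatest $i$ with
  $H^i_\fn(Y)\neq0$ are $\depth Y$ and $\dim Y$, respectively \cite[(3.5.7)]{BH}.
\item[\bf b] $H^i_\fn(Y)\cong H^i_{\hat\fn}(\hat Y)$ naturally in $Y$, where the
  hat denotes the completion \cite[(3.5.4)]{BH}.
\item[\bf c] (Local duality \cite[(V.6.2)]{RD}.)
  If $\bI$ is a normalized dualizing complex of $A$ (one exists if $A$ is
  complete) and $E$ is the injective hull of $A/\fn$, then naturally in $Y$,
  \[
  H^i_\fn(Y)\cong\Hom_A(\Ext^{-i}_A(Y,\bI),E).
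  \]
  In particular, $H^i_\fn(Y)=0$ if and only if $\Ext^{-i}_A(Y,\bI)=0$.
\end{enumerate}

\para
Let $r\geq0$ and $X\in\md\Lambda$.
We write $X\in(S_r')$ if $\depth X_P\geq\min(r,\height P)$ for all $P\in\Spec R$.
We write $X\in(S_r')_C$ if in addition $\Supp X\subset\Supp C$.
Put $\cH^i_P(X)=H^i_{PR_P}(X_P)$.
By (\ref{facts.par}), {\bf a}, we have $X\in(S_r')$ if and only if
\begin{equation}\label{serre.eq}
\cH^i_P(X)=0\quad\text{for all $P\in\Spec R$ and all $i<\min(r,\height P)$.}
\end{equation}
In particular, if $C\in(S_r')$, then $\add C\subset(S_r')_C$.

\para\label{canonical.par}
Let $B\neq0$ be a module-finite algebra over a complete local ring $A$ with a
normalized dualizing complex $\bI$.
The {\em canonical module} $K_B$ is the $B$-bimodule $\Ext^j_A(B,\bI)$, where $j$
is the least integer for which this is nonzero.
Following \cite[(1.3), (6.2)]{Has}, we call $C$ {\em $n$-canonical} over $R$ if
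$C\in(S_n')$, and
\[
\widehat{C_P}\cong K_{\widehat{\Lambda_P}}
\quad\text{as right $\widehat{\Lambda_P}$-modules}
\]
for every $P\in\Supp C$ with $\height P<n$.
The completions are $PR_P$-adic.

\section{Universal pushforwards}\label{push.sec}

\para\label{standard.par}
In this section $C\in\md\Lambda$ is arbitrary.
For $X\in\md\Lambda$, choose generators $g_1,\ldots,g_t$ of the finite $R$-module
$X\da$.
The dual of $(g_1,\ldots,g_t):X\rightarrow C^{\oplus t}$ is surjective, since it
sends the $k$th projection to $g_k$.

Starting from $M^0=M$, we thus obtain exact sequences
\[
M^j\xrightarrow{f^j}L^j\rightarrow M^{j+1}\rightarrow0\qquad(0\leq j<n)
\]
with $L^j\in\add C$ and $(f^j)\da$ surjective.
The map $f^0$ and the composites $L^j\rightarrow M^{j+1}\rightarrow L^{j+1}$ form
a complex of the form (\ref{L.eq}), which we denote by $\bL(M)$.
Its dual is always exact, as it is spliced from the exact sequences
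\[
0\rightarrow(M^{j+1})\da\rightarrow(L^j)\da\rightarrow(M^j)\da\rightarrow0.
\]
If all the $f^j$ are injective, then $\bL(M)$ is exact too.

\begin{lemma}[cf.~{\cite[(3.2)]{Tak}, \cite[(4.7)]{Has}}]\label{formal.lem}
$\TF(n,C)=\UP(n,C)$.
\end{lemma}

\begin{proof}
Let $M\in\md\Lambda$, and let $\bL$ be any complex (\ref{L.eq}) with $\bL\da$
exact.
There is at least one by (\ref{standard.par}).
So it is enough to show that $\bL$ is exact if and only if $M\in\TF(n,C)$.

By (\ref{notation.par}), $\bL\da$ is the beginning of a projective resolution of
the $\Gamma$-module $M\da$, and $\bL\ddd$ is identified with
\[
0\rightarrow M\ddd\xrightarrow{\iota}L^0\rightarrow\cdots\rightarrow L^{n-1}.
\]
By the naturality of $\lambda$, the maps between the $L^j$ are those of $\bL$, and
the map $M\rightarrow L^0$ of $\bL$ is $\iota\lambda_M$.
As $(?)\dda$ is left exact, $\iota$ is injective, and its image is
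$\Ker(L^0\rightarrow L^1)$ when $n\geq2$.
Hence the cohomology of $\bL$ is $\Ker\lambda_M$ at $M$, is $\Coker\lambda_M$ at
$L^0$ when $n\geq2$, and is $\Ext^i_\Gamma(M\da,C)$ at $L^i$ for $1\leq i\leq n-2$.
The vanishing of these modules is the definition of $M\in\TF(n,C)$.
\end{proof}

\section{The syzygy criterion for $n$-canonical modules}\label{main.sec}

\begin{lemma}\label{top.lem}
Let $C$ be $n$-canonical, and let $P\in\Supp C$ have height $d<n$.
If $f$ is a map in $\md\Lambda$ such that $f\da$ is surjective, then $\cH^d_P(f)$
is injective.
\end{lemma}

\begin{proof}
Put $A=\widehat{R_P}$ and $B=A\otimes_R\Lambda$, and write $X'=A\otimes_RX$ for
$X\in\md\Lambda$.
Let $\bI$ and $E$ be as in (\ref{facts.par}), {\bf c}, and put $\omega=H^{-d}(\bI)$.
By (\ref{facts.par}) for $Y=A$, the complex $\bI$ has no cohomology in degrees
less than $-d$.
So it has an injective resolution which starts in degree $-d$, and for any
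$A$-module $Y$,
\[
\Ext^j_A(Y,\bI)=0\quad(j<-d),\qquad \Ext^{-d}_A(Y,\bI)=\Hom_A(Y,\omega).
\]
Since $C_P\neq0$ and $C\in(S_n')$, we have
$d\leq\depth C_P\leq\dim C_P\leq\dim\Lambda_P\leq d$.
So $\Ext^{-d}_A(B,\bI)\neq0$ by (\ref{facts.par}), and therefore
\[
C'\cong K_B=\Hom_A(B,\omega)
\]
as right $B$-modules.
Flat base change and adjunction now give
\[
A\otimes_RX\da\cong\Hom_{B\op}(X',\Hom_A(B,\omega))\cong\Hom_A(X',\omega)
=\Ext^{-d}_A(X',\bI).
\]
By (\ref{facts.par}), {\bf b} and {\bf c}, it follows that
\[
\cH^d_P(X)\cong\Hom_A(A\otimes_RX\da,E)\cong\Hom_R(X\da,E).
\]
All these isomorphisms are natural in $X$.
So $\cH^d_P(f)$ is identified with $\Hom_R(f\da,E)$, which is injective.
\end{proof}

\begin{proposition}\label{step.prop}
Let $C$ be $n$-canonical, $1\leq r\leq n$, and $M\in(S_r')_C$.
Let $f:M\rightarrow L$ be a map in $\md\Lambda$ with $L\in\add C$ and $f\da$
surjective.
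Then $f$ is injective, and $N=\Coker f$ lies in $(S_{r-1}')_C$.
\end{proposition}

\begin{proof}
Suppose that $\Ker f$ has an associated prime $P$.
Then $P\in\Ass M\subset\Supp C$ and $\depth M_P=0$.
As $M\in(S_r')$ with $r\geq1$, we get $\height P=0$.
So $f_P=\cH^0_P(f)$, and this is injective by Lemma~\ref{top.lem}.
This contradicts $(\Ker f)_P\neq0$.
Hence $f$ is injective.

We have $\Supp N\subset\Supp L\subset\Supp C$.
It remains to show that $\cH^i_P(N)=0$ when $P\in\Supp C$ has height $d$ and
$0\leq i<\min(r-1,d)$.
As $L\in(S_n')$, there is an exact sequence
\[
0=\cH^i_P(L)\rightarrow\cH^i_P(N)\rightarrow\cH^{i+1}_P(M)
\xrightarrow{\cH^{i+1}_P(f)}\cH^{i+1}_P(L).
\]
Note that $i+1<r$ and $i+1\leq d$.
If $i+1<d$, then $\cH^{i+1}_P(M)=0$ by (\ref{serre.eq}).
If $i+1=d$, then $d<r\leq n$, and the last map is injective by
Lemma~\ref{top.lem}.
In both cases $\cH^i_P(N)=0$.
\end{proof}

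\begin{theorem}[{\cite[(8.4)]{Has}}]\label{main.thm}
Let $\Lambda$ be a module-finite algebra over a commutative Noetherian ring $R$,
and let $C$ be a right $\Lambda$-module which is $n$-canonical over $R$, where
$n\geq 1$.
For a finite right $\Lambda$-module $M$, the four conditions below are equivalent.
\begin{enumerate}
\item[\bf 1] $M\in\TF(n,C)$.
\item[\bf 2] $M\in\UP(n,C)$.
\item[\bf 3] $M\in\Syz(n,C)$.
\item[\bf 4] $M\in(S_n')_C$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{formal.lem} gives {\bf 1$\Leftrightarrow$2}, and {\bf 2$\Rightarrow$3}
holds by definition.

{\bf 3$\Rightarrow$4}.
Cut an exact complex (\ref{L.eq}) into short exact sequences
\[
0\rightarrow N^j\rightarrow L^j\rightarrow N^{j+1}\rightarrow0\qquad(0\leq j<n)
\]
with $N^0=M$.
Then $\Supp M\subset\Supp L^0\subset\Supp C$.
Let $P\in\Spec R$ and $0\leq i<\min(n,\height P)$.
As $\cH^k_P(L^j)=0$ for all $j$ and all $k\leq i$,
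\[
\cH^i_P(M)\cong\cH^{i-1}_P(N^1)\cong\cdots\cong\cH^0_P(N^i)\subset\cH^0_P(L^i)=0.
\]
So $M\in(S_n')_C$ by (\ref{serre.eq}).

{\bf 4$\Rightarrow$2}.
Take the complex $\bL(M)$ of (\ref{standard.par}).
We have $M^0\in(S_n')_C$.
If $0\leq j<n$ and $M^j\in(S_{n-j}')_C$, then $f^j$ is injective and
$M^{j+1}\in(S_{n-j-1}')_C$ by Proposition~\ref{step.prop}.
By induction, all the $f^j$ are injective.
Thus both $\bL(M)$ and $\bL(M)\da$ are exact, and $M\in\UP(n,C)$.
\end{proof}

\end{document}
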